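\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lg}{\mathcal{L}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\ff}{\mathbf{ff}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\traces}{\mathrm{traces}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}

\title{Deciding characteristic formulae in van Glabbeek's branching-time spectrum: A short proof via least models}
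\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A characteristic formula is one whose models are the processes lying above a given process in a behavioural preorder. Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir have shown that such formulae can be recognized in polynomial time for simulation, for complete simulation, and for ready simulation over a bounded action set, and that the problem is hard for ready simulation over an unbounded action set and for trace and nested simulation.

This paper gives a short, self-contained proof of their main theorem. All the upper bounds follow from one observation: if a formula has a least model, then that model can be assembled from least models of its subformulae. The resulting algorithm covers the three preorders at once and does not transform its input. It also shows that the problem for ready simulation over an unbounded action set, previously known to be \cls{US}-hard and in \cls{DP}, is \cls{US}-complete.
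\end{abstract}

\section{Introduction}

Van Glabbeek's spectrum~\cite{Glabbeek01} arranges the main behavioural preorders of concurrency theory by their discriminating power. Following the example of Hennessy and Milner~\cite{HM85}, each of these preorders has been matched with a modal logic, so that $p$ is below $q$ precisely when $q$ has every property of $p$ that the logic can express. When $p$ is finite and loop-free, one of those properties implies all the others. It is called the \emph{characteristic formula} of $p$, and it turns a comparison with $p$ into an instance of model checking~\cite{AMFI19,GS86,SI94}.

Which specifications can, conversely, be replaced by a process? Boudol and Larsen~\cite{BL92} answered this question for modal refinement, and Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir~\cite{AMFI19} did so for the spectrum. The specification must be satisfiable and \emph{prime}, meaning that it cannot entail a disjunction without entailing one of the disjuncts. The cost of recognizing such specifications was first studied for bisimilarity~\cite{AAFI20,Achilleos18}, and then for the simulation-based preorders by Aceto, Achilleos, Chalki and Ing\'olfsd\'ottir~\cite{AACI25}. The main theorem of~\cite{AACI25} places the problem in \cls{P} for simulation, complete simulation, and ready simulation over a bounded action set. For ready simulation over an unbounded action set, the problem is \cls{US}-hard and in \cls{DP}. Given two actions, it is \cls{US}-hard for trace simulation and $2$-nested simulation, and \cls{PSPACE}-hard for $3$-nested simulation.

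Most of the effort in~\cite{AACI25} goes into the upper bounds for primality. For simulation, primality is reduced to reachability in an alternating graph on triples of subformulae, and the reduction is justified through disjunctive normal forms. For complete simulation the input must first pass through three rewriting systems, and for ready simulation through a saturation procedure. Unbounded action sets require one more algorithm. The extended account~\cite{AACIjournal}, which incorporates the upper bounds for nested simulation from~\cite{AACInested}, also relies on alternating graphs.

Our purpose is to prove the whole theorem without that machinery. We bypass primality and use the fact that a formula is characteristic iff it has a least model. The key point is that \emph{every maximal successor of a least model is itself a least model of a subformula} (Lemma~\ref{lem:candidate}). It therefore suffices to build one candidate process for each subformula, from the bottom up, and to test the last one. The three preorders differ only in a ``colour'' that they attach to processes, and the algorithm is polynomial in the number of colours. When there are exponentially many, a run still uses only polynomially many of them, and these can be guessed. This gives membership in \cls{US}, which matches the lower bound and, to our knowledge, is new. For the hardness results, a single reduction handles both trace simulation and $2$-nested simulation, and its encoding of truth values also serves for $3$-nested simulation.

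Several ingredients come from earlier work. The view of these preorders as simulations with a side condition is that of de Frutos Escrig and Gregorio Rodr\'iguez~\cite{FG08}, and the restriction to maximal successors is familiar from simulation minimization~\cite{BG03}. Lemma~\ref{lem:step}(a) is essentially the satisfiability test of~\cite{AACI25}. The reduction in Proposition~\ref{prop:rs-hard} also comes from that paper, as does the passage from $\Psi$ to $\zero\vee\Psi$ in Proposition~\ref{prop:3s-hard}, which goes back to~\cite{AAFI20}. The formula $\Psi$ adapts the encodings of quantified Boolean formulae by Ladner~\cite{Ladner77} and, more closely, by Schmidt-Schau\ss{} and Smolka~\cite{SS91}. The only results we use without proof are the classic ones recalled in Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a finite, non-empty set of actions. A \emph{process} is a state of a finite, loop-free labelled transition system over $A$. If $p\step{a}p'$, then $p'$ is an \emph{$a$-successor} of $p$. We write $I(p)$ for the set of actions $a$ such that $p$ has an $a$-successor, and $\traces(p)$ for the set of words that label paths from $p$. The process $\sum_i a_i.p_i$ has exactly the transitions labelled $a_i$ to $p_i$, and $\nil$ is the empty sum.

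\begin{definition}[\cite{Glabbeek01,GV92}]\label{def:preorders}
For $X\in\{S,CS,RS,TS,2S,3S\}$, the preorder $\lesssim_X$ is the largest relation such that, whenever $p\lesssim_X q$,
\begin{enumerate}[(i)]
\item for each $p\step{a}p'$ there is some $q\step{a}q'$ with $p'\lesssim_X q'$, and
\item the side condition for $X$ in Table~\ref{tab:spectrum} holds.
\end{enumerate}
\end{definition}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$X$ & Preorder & Side condition & Basic formulae besides $\true$, $\ff$\\
\hline
$S$ & simulation & none & none\\
$CS$ & complete simulation & $I(p)=\emptyset\Leftrightarrow I(q)=\emptyset$ & $\zero$\\
$RS$ & ready simulation & $I(p)=I(q)$ & $[a]\ff$ for $a\in A$\\
$TS$ & trace simulation & $\traces(p)=\traces(q)$ & $[t]\ff$ for $t\in A^*$\\
$2S$ & $2$-nested simulation & $q\lesssim_S p$ & $\neg\varphi$ for $\varphi\in\Lg_S$\\
$3S$ & $3$-nested simulation & $q\lesssim_{2S} p$ & $\neg\varphi$ for $\varphi\in\Lg_{2S}$\\
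\hline
\end{tabular}
\caption{The preorders and their logics.}\label{tab:spectrum}
\end{table}

Each preorder in Table~\ref{tab:spectrum} is included in those listed before it, and $p\lesssim_S q$ implies $\traces(p)\subseteq\traces(q)$. When $X$ is understood, we say that $q$ is \emph{above} $p$ if $p\lesssim_X q$.

\begin{definition}[\cite{AMFI19,Glabbeek01}]
The logic $\Lg_X$ is the closure under $\wedge$, $\vee$ and $\dia{a}$, for $a\in A$, of its \emph{basic formulae}. These are $\true$, $\ff$ and the formulae listed for $X$ in Table~\ref{tab:spectrum}.
\end{definition}

The Boolean connectives have their usual meaning, and $p\models\dia{a}\varphi$ iff some $a$-successor of $p$ satisfies $\varphi$. For a word $t=a_1\cdots a_k$, we write $\dia{t}$ for $\dia{a_1}\cdots\dia{a_k}$, and we identify $[t]\ff$ with $\neg\dia{t}\true$. Thus $p\models[t]\ff$ iff $t\notin\traces(p)$. The formula $\zero$ is $\bigwedge_{a\in A}[a]\ff$. Formulae are given as strings, $|\varphi|$ is the length of $\varphi$, and $\Sub(\varphi)$ is its set of subformulae. A \emph{model} of $\varphi$ is a process that satisfies it, and $\Lg_X(p)$ is the set of formulae in $\Lg_X$ that $p$ satisfies.

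\begin{proposition}[\cite{AMFI19,Glabbeek01,GV92}]\label{prop:modal}
For each $X$ and all processes $p$ and $q$, we have $p\lesssim_X q$ iff $\Lg_X(p)\subseteq\Lg_X(q)$.
\end{proposition}

\begin{definition}[\cite{GS86,SI94}]
A formula $\varphi\in\Lg_X$ is \emph{characteristic within $\Lg_X$} if there is a process $p$ such that the models of $\varphi$ are exactly the processes $q$ with $\Lg_X(p)\subseteq\Lg_X(q)$.
\end{definition}

By Proposition~\ref{prop:modal}, this says that the models of $\varphi$ are the processes above $p$. By the same proposition, every process above a model is a model. Hence \emph{$\varphi$ is characteristic iff it has a least model}, that is, a model $p$ such that every model is above $p$. We use this formulation from now on.

The action set is \emph{bounded} if its size is a constant, and \emph{unbounded} if it is part of the input. Reductions are polynomial-time many-one reductions. A language is in \cls{US} if it consists of the inputs on which some non-deterministic polynomial-time machine has exactly one accepting path. The class \cls{DP} consists of the intersections of a language in \cls{NP} with one in \cls{coNP}. We use the following standard facts.
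\begin{itemize}
\item \textsc{UniqueSat}, the set of Boolean formulae with exactly one satisfying assignment, is \cls{US}-complete, and $\cls{US}\subseteq\cls{DP}$~\cite{BG82}.
\item Truth of quantified Boolean formulae in prenex conjunctive normal form is \cls{PSPACE}-complete~\cite{SM73}.
\item Whether $p\models\varphi$ can be decided in time polynomial in $|\varphi|$ and the size of the transition system of $p$~\cite{HM92}.
\end{itemize}

\section{The complexity of deciding characteristic formulae}

We prove the upper bounds in Subsection~\ref{sec:upper} and the lower bounds in Subsection~\ref{sec:lower}, and we collect them in Theorem~\ref{thm:main}.

\subsection{The complexity of finding least models}\label{sec:upper}

In this subsection $X\in\{S,CS,RS\}$, and all formulae are in $\Lg_X$. We write $\lesssim$ for $\lesssim_X$, and $p\equiv q$ if $p\lesssim q$ and $q\lesssim p$. The \emph{colour} of a process $p$ is the set of actions
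\[
c(p)=\begin{cases}
A & \text{if } X=S, \text{ or if } X=CS \text{ and } I(p)\neq\emptyset,\\
I(p) & \text{otherwise.}
\end{cases}
\]
So the colours are $A$ for $S$, the sets $\emptyset$ and $A$ for $CS$, and all subsets of $A$ for $RS$. The set $c(p)$ depends only on $I(p)$, contains $I(p)$, and equals $I(p)$ if $I(p)$ is a colour. In all three cases, Definition~\ref{def:preorders} gives
\begin{equation}\label{eq:unfold}
p\lesssim q \iff c(p)=c(q) \text{ and, for each } p\step{a}p',\ q \text{ has an $a$-successor above } p'.
\end{equation}
The truth of a basic formula in $p$ depends only on $c(p)$, so we may evaluate basic formulae at a colour $R$. Namely, $\zero$ is true at $R$ iff $R=\emptyset$, and $[a]\ff$ is true at $R$ iff $a\notin R$.

Let $\col(p)$ be the set of colours of the processes reachable from $p$, including $p$ itself. Applying~\eqref{eq:unfold} along paths, we see that
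\begin{equation}\label{eq:col}
p\lesssim q \implies \col(p)\subseteq\col(q).
\end{equation}
A \emph{palette} is a set $\Gamma$ of colours that contains $c(\nil)$. A \emph{$\Gamma$-model} is a model $p$ with $\col(p)\subseteq\Gamma$. Palettes matter only for ready simulation over an unbounded action set. In the other cases $\Gamma$ will be the set of all colours, and then every model is a $\Gamma$-model.

Fix a palette $\Gamma$. Given a formula $\psi$, an action $a$ and an arbitrary process $m$, we say that
\begin{itemize}
\item $m$ is a \emph{lower bound} for $\psi$ if every $\Gamma$-model of $\psi$ is above $m$, and
\item $\psi$ \emph{forces} $(a,m)$ if every $\Gamma$-model of $\psi$ has an $a$-successor above $m$.
\end{itemize}
A \emph{least $\Gamma$-model} of $\psi$ is a $\Gamma$-model of $\psi$ that is a lower bound for it. By~\eqref{eq:unfold},
\begin{equation}\label{eq:lower}
m \text{ is a lower bound for } \psi \iff
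\begin{cases}
\psi \text{ has no $\Gamma$-model of colour other than } c(m), \text{ and}\\
\psi \text{ forces } (a,m') \text{ for each } m\step{a}m'.
\end{cases}
\end{equation}

Both conditions on the right can be tested by Boolean evaluation. The formula $\psi$ is built with $\wedge$ and $\vee$ from basic formulae and from formulae $\dia{b}\theta$. We call the latter the \emph{outer diamonds} of $\psi$.

\begin{definition}
For a colour $R$, let $\psi[R]$ be the truth value that $\psi$ takes when the basic formulae are evaluated at $R$, and an outer diamond $\dia{b}\theta$ is set to true iff $b\in R$ and $\theta$ has a $\Gamma$-model. The value $\psi[R,a,m]$ is defined in the same way, except that an outer diamond $\dia{a}\theta$ is set to false whenever $m$ is a lower bound for $\theta$.
\end{definition}

\begin{lemma}\label{lem:step}
Let $R\in\Gamma$.
\begin{enumerate}[(a)]
\item $\psi$ has a $\Gamma$-model of colour $R$ iff $\psi[R]$ is true.
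\item $\psi$ has a $\Gamma$-model of colour $R$ with no $a$-successor above $m$ iff $\psi[R,a,m]$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b). For (a), delete every mention of $a$ and $m$, and take $z=\nil$ below.

($\Rightarrow$) Let $q$ be such a model, and let $\dia{b}\theta$ be an outer diamond that holds in $q$. Then $b\in I(q)\subseteq R$, and some $b$-successor of $q$ is a $\Gamma$-model of $\theta$. If $b=a$, this successor is not above $m$, so $m$ is not a lower bound for $\theta$. Hence $\dia{b}\theta$ is set to true. Basic formulae have the same values in $q$ and at $R$. As $\wedge$ and $\vee$ are monotone, $\psi[R,a,m]$ is true.

($\Leftarrow$) For each outer diamond $\dia{b}\theta$ that is set to true, choose a $\Gamma$-model $w$ of $\theta$, which is not above $m$ in case $b=a$. Let $q$ be the sum of the corresponding terms $b.w$, so that $I(q)\subseteq R$. If $X=S$ or $R=\emptyset$, then $q$ already has colour $R$. Otherwise, $\nil$ and $\sum_{b\in R}b.\nil$ have the distinct colours $\emptyset$ and $R$. One of these two processes, call it $z$, is therefore not above $m$, and $\col(z)\subseteq\{\emptyset,R\}\subseteq\Gamma$. Add to $q$ the summand $b.z$ for every $b\in R$, so that $I(q)=R$.

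In either case $c(q)=R$, $\col(q)\subseteq\Gamma$, and no $a$-successor of $q$ is above $m$. Every outer diamond that is set to true holds in $q$, and basic formulae have the same values in $q$ and at $R$. By monotonicity, $q\models\psi$.
\end{proof}

We now single out the one process that can be a least $\Gamma$-model of $\psi$, up to $\equiv$.

\begin{definition}\label{def:candidate}
The \emph{candidate} of $\psi$ is defined by recursion on $\psi$:
\[
m_\psi=\sum\{\,a.m_\theta \mid \dia{a}\theta \text{ is an outer diamond of } \psi \text{ and } \psi \text{ forces } (a,m_\theta)\,\}.
\]
\end{definition}

\begin{lemma}\label{lem:candidate}
If $m$ is a least $\Gamma$-model of $\psi$, then $m\equiv m_\psi$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. We show that each transition of either process is matched by an equally labelled transition of the other, with a target above its own. The two processes then have the same initial actions, and so the same colour, and~\eqref{eq:unfold} yields $m\equiv m_\psi$.

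If $m_\psi\step{a}m_\theta$, then $\psi$ forces $(a,m_\theta)$, so $m$ has an $a$-successor above $m_\theta$.

Conversely, let $m\step{a}m'$. Since $m$ has finitely many $a$-successors, we may assume that $m'$ is $\lesssim$-maximal among them. By~\eqref{eq:lower}, $\psi$ forces $(a,m')$, so $\psi[c(m),a,m']$ is false by Lemma~\ref{lem:step}(b). However, $m\models\psi$. By monotonicity, some outer diamond $\dia{b}\theta$ holds in $m$ but is set to false. Choose $m\step{b}m''$ with $m''\models\theta$. As $b\in c(m)$ and $m''$ is a $\Gamma$-model of $\theta$, the diamond can be set to false only because $b=a$ and $m'$ is a lower bound for $\theta$. In particular, $m'\lesssim m''$. Maximality gives $m''\lesssim m'$, and so $m'\models\theta$ by Proposition~\ref{prop:modal}.

Thus $m'$ is a least $\Gamma$-model of $\theta$, and $m'\equiv m_\theta$ by the inductive hypothesis. It follows that $\psi$ forces $(a,m_\theta)$. Hence $m_\psi\step{a}m_\theta$, and this transition matches $m\step{a}m'$.
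\end{proof}

\begin{example}
Let $X=S$ and $\theta=\dia{a}\true\vee\dia{b}\true$. We have $m_{\true}=\nil$, and $\theta$ forces neither $(a,\nil)$ nor $(b,\nil)$. So $m_\theta=\nil$, which does not satisfy $\theta$, and $\theta$ is not characteristic. Nevertheless, $\dia{a}\theta\wedge\dia{a}\dia{a}\true$ is characteristic, since its candidate $a.\nil+a.a.\nil$ is a least model.
\end{example}

By a \emph{query} we mean a question of the form ``does some $R\in\Gamma$ have the following property?''.

\begin{proposition}\label{prop:algorithm}
There is a deterministic algorithm that, given a formula $\varphi$ and a palette $\Gamma$, decides whether $\varphi$ has a $\Gamma$-model and whether it has a least one, and returns a least one if there is any. It runs in time polynomial in $|\varphi|$, $|A|$ and $|\Gamma|$. It accesses $\Gamma$ only through at most $4|\varphi|^3$ queries, each determined by $\varphi$ and the answers to the previous ones.
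\end{proposition}

\begin{proof}
Write $B(m)$ for the set of all $\psi\in\Sub(\varphi)$ for which $m$ is a lower bound. The algorithm has three steps.
\begin{enumerate}[1.]
\item For each $\psi\in\Sub(\varphi)$, in order of increasing length, decide whether $\psi$ has a $\Gamma$-model.
\item For each $\theta\in\Sub(\varphi)$, in order of increasing length, build $m_\theta$ by Definition~\ref{def:candidate}, and then compute $B(m_\theta)$ by~\eqref{eq:lower}.
\item If $\varphi$ has a $\Gamma$-model, $\varphi\in B(m_\varphi)$ and $m_\varphi\models\varphi$, then return $m_\varphi$. Otherwise, report that there is no least $\Gamma$-model.
\end{enumerate}
If the three conditions in Step~3 hold, then $\col(m_\varphi)\subseteq\Gamma$ by~\eqref{eq:col}, so $m_\varphi$ is a least $\Gamma$-model. Conversely, if there is a least $\Gamma$-model, then the conditions hold by Lemma~\ref{lem:candidate} and Proposition~\ref{prop:modal}.

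In Step~1, Lemma~\ref{lem:step}(a) reduces each decision to the query whether some $R\in\Gamma$ makes $\psi[R]$ true. The value $\psi[R]$ can be computed from the earlier answers. When Step~2 treats $\theta$, it needs two kinds of facts about formulae $\psi\in\Sub(\varphi)$.
\begin{itemize}
\item Does $\psi$ have a $\Gamma$-model of colour other than $c(m_\theta)$? By Lemma~\ref{lem:step}(a), it does iff some $R\in\Gamma$ with $R\neq c(m_\theta)$ makes $\psi[R]$ true.
\item Does $\psi$ force $(a,m_\eta)$, where $\dia{a}\eta$ is an outer diamond of $\theta$? By Lemma~\ref{lem:step}(b), it does iff no $R\in\Gamma$ makes $\psi[R,a,m_\eta]$ true. This value can be computed from Step~1 and the set $B(m_\eta)$, which is known because $\eta$ is shorter than $\theta$.
\end{itemize}
With $n=|\varphi|$, there are at most $n+n(n+n(1+n))\le 4n^3$ queries. Each is answered by at most $|\Gamma|$ Boolean evaluations. The candidates are stored in a single transition system with one state for each subformula, so checking $m_\varphi\models\varphi$ also takes polynomial time.
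\end{proof}

\noindent\textbf{The logics $\Lg_S$, $\Lg_{CS}$, and $\Lg_{RS}$ with a bounded action set.} Here the number of colours is $1$, $2$ and the constant $2^{|A|}$, respectively. Taking $\Gamma$ to be the set of all colours, we obtain the following result.

\begin{corollary}\label{cor:poly}
Deciding characteristic formulae is in \cls{P} for $\Lg_S$ and $\Lg_{CS}$, whether or not the action set is bounded, and for $\Lg_{RS}$ with a bounded action set.
\end{corollary}

\noindent\textbf{The logic $\Lg_{RS}$ with an unbounded action set.} There are now too many colours to list, so we guess a palette instead.

\begin{proposition}\label{prop:us}
Let $A$ be unbounded. Deciding characteristic formulae within $\Lg_{RS}$ is in \cls{US}.
\end{proposition}

\begin{proof}
Call a palette \emph{small} if it has at most $4|\varphi|^3+1$ colours. Consider the run of the algorithm of Proposition~\ref{prop:algorithm} on $\varphi$ and the full palette $2^A$. Let $\Gamma_0$ consist of $\emptyset$ and one witness for each query that is answered positively. Then $\Gamma_0$ is a small palette. By induction on the number of queries, the run on $\Gamma_0$ asks the same queries and receives the same answers. Therefore $\varphi$ has a $\Gamma_0$-model iff it is satisfiable, and it has a least $\Gamma_0$-model iff it is characteristic.

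Our machine guesses a small palette $\Gamma$, as a sorted list without repetitions, so that each one is guessed on exactly one path. It runs the algorithm on $\varphi$ and $\Gamma$ and continues as follows.
\begin{itemize}
\item If $\varphi$ has no $\Gamma$-model, it rejects.
\item If $\varphi$ has a $\Gamma$-model but no least one, it branches into two accepting paths.
\item If the algorithm returns a least $\Gamma$-model $m'$, it accepts iff $\col(m')=\Gamma$.
\end{itemize}
If $\varphi$ is unsatisfiable, no path accepts. If $\varphi$ is satisfiable but not characteristic, the guess $\Gamma_0$ alone yields two accepting paths.

Finally, suppose that $\varphi$ has a least model $m$. By~\eqref{eq:col}, $\varphi$ has a $\Gamma$-model iff $\col(m)\subseteq\Gamma$. In that case $m$ is a least $\Gamma$-model, so the algorithm returns some $m'\equiv m$, and $\col(m')=\col(m)$ by~\eqref{eq:col}. Thus the guess $\Gamma=\col(m)$ yields one accepting path, and any other guess yields none. This guess is available: $\col(m)$ contains $\emptyset$ because $m$ is finite and loop-free, and it is small because $\col(m)\subseteq\Gamma_0$. Hence exactly one path accepts.
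\end{proof}

\subsection{The hardness of deciding characteristic formulae}\label{sec:lower}

Let $\alpha$ be an instance of \textsc{UniqueSat} over the variables $x_1,\dots,x_n$, where $n\ge1$. Without changing its satisfying assignments, we may assume that $\alpha$ is in negation normal form and has $x_i\vee\neg x_i$ as a top-level conjunct for every $i$. Both of our reductions from \textsc{UniqueSat} follow the same pattern.

\begin{lemma}\label{lem:pattern}
Let $\Phi\in\Lg_X$, and let $p_s$ be a process for each assignment $s$. Suppose that
\begin{enumerate}[(i)]
\item $p_s\models\Phi$ whenever $s$ satisfies $\alpha$,
\item every model of $\Phi$ is above $p_s$ for some $s$ that satisfies $\alpha$, and
\item if $s\neq s'$, there is no process $m$ with $m\lesssim_X p_s$ and $m\lesssim_X p_{s'}$.
\end{enumerate}
Then $\Phi$ is characteristic within $\Lg_X$ iff $\alpha$ has exactly one satisfying assignment.
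\end{lemma}

\begin{proof}
If $\alpha$ has no satisfying assignment, then $\Phi$ has no model by (ii). If $s$ is the only one, then $p_s$ is a least model by (i) and (ii). If there are at least two, then $\Phi$ has no least model by (i) and (iii).
\end{proof}

\noindent\textbf{Hardness for $\Lg_{RS}$.} We use one action for each variable, as in~\cite{AACI25}.

\begin{proposition}\label{prop:rs-hard}
Let $A$ be unbounded. Deciding characteristic formulae within $\Lg_{RS}$ is \cls{US}-hard.
\end{proposition}

\begin{proof}
Let $A=\{a_1,\dots,a_n\}$, and let $p_s$ be the sum of the terms $a_i.\nil$ such that $s$ makes $x_i$ true. Obtain $\Phi$ from $\alpha$ by replacing each literal $x_i$ with $\dia{a_i}\zero$ and each literal $\neg x_i$ with $[a_i]\ff$. Then $p_s\models\Phi$ iff $s$ satisfies $\alpha$, which gives condition~(i) of Lemma~\ref{lem:pattern}. The sets $I(p_s)$ are pairwise distinct, which gives~(iii).

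For (ii), let $q\models\Phi$, and let $s$ make $x_i$ true iff $a_i\in I(q)$. Because $\dia{a_i}\zero\vee[a_i]\ff$ is a conjunct of $\Phi$, we have $q\models\dia{a_i}\zero$ whenever $a_i\in I(q)$. Hence $p_s\lesssim_{RS}q$, and the two processes agree on all the translated literals. So $p_s\models\Phi$, and $s$ satisfies $\alpha$.
\end{proof}

\noindent\textbf{Hardness for $\Lg_{TS}$ and $\Lg_{2S}$.} From now on $A$ contains two distinct actions $a$ and $b$, which also stand for true and false, respectively. An assignment is thus a word $s=s_1\cdots s_n\in\{a,b\}^n$. We encode assignments by \emph{deterministic} processes, meaning that every reachable process has at most one successor for each action. This lets us treat the two preorders together.

\begin{lemma}\label{lem:det}
If $p$ is deterministic, $p\lesssim_S q$ and $\traces(q)\subseteq\traces(p)$, then $p\lesssim_{2S}q$.
\end{lemma}

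\begin{proof}
Suppose that $p$ is deterministic and $\traces(q)\subseteq\traces(p)$. For each $q\step{e}q'$, the process $p$ has a unique $e$-successor $p'$, and $\traces(q')\subseteq\traces(p')$. Induction on the length of a longest trace of $p$ therefore gives $q\lesssim_S p$, which is the side condition for $2S$. If also $p\lesssim_S q$, then each $p\step{e}p'$ is matched by some $q\step{e}q'$ with $p'\lesssim_S q'$. As we have just seen, $\traces(q')\subseteq\traces(p')$. A second induction of the same kind gives $p'\lesssim_{2S}q'$, and so $p\lesssim_{2S}q$.
\end{proof}

\begin{proposition}\label{prop:ts-hard}
Let $|A|>1$. Deciding characteristic formulae within $\Lg_{TS}$, or within $\Lg_{2S}$, is \cls{US}-hard.
\end{proposition}

\begin{proof}
For $v\in\{a,b\}$ and $s\in\{a,b\}^*$, define deterministic processes $p_s$ and formulae $\kappa_j$ by
\[
p_\varepsilon=\nil,\qquad p_{vs}=a.p_s+b.v.\nil,\qquad
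\kappa_0=\true,\qquad \kappa_{j+1}=\dia{a}\kappa_j\wedge\dia{b}(\dia{a}\true\vee\dia{b}\true).
\]
By induction on $j$, we have $q\models\kappa_j$ iff $p_s\lesssim_S q$ for some $s\in\{a,b\}^j$. For $s\in\{a,b\}^n$, the traces of $p_s$ are $\varepsilon$ and the words $a^i$, $a^{i-1}b$ and $a^{i-1}bs_i$, where $1\le i\le n$. Let $T$ be the union of these trace sets over all $s\in\{a,b\}^n$. It is prefix-closed and contains $4n+1$ words. The formula
\[
\nu=\bigwedge\{\,[te]\ff \mid t\in T,\ e\in A,\ te\notin T\,\}
\]
holds in $q$ iff $\traces(q)\subseteq T$. Obtain $\alpha^*$ from $\alpha$ by replacing each literal $x_i$ with $[a^{i-1}bb]\ff$ and each literal $\neg x_i$ with $[a^{i-1}ba]\ff$. Then $p_s\models\alpha^*$ iff $s$ satisfies $\alpha$. The formula
\[
\Phi=\kappa_n\wedge\nu\wedge\alpha^*
\]
can be computed in polynomial time and belongs to both $\Lg_{TS}$ and $\Lg_{2S}$.

We check the conditions of Lemma~\ref{lem:pattern} for $X\in\{TS,2S\}$. Condition~(i) is immediate. Condition~(iii) holds because the $p_s$ have pairwise distinct trace sets, whereas processes related by $\lesssim_X$ have the same traces.

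For (ii), let $q\models\Phi$. By $\kappa_n$, there is some $s\in\{a,b\}^n$ with $p_s\lesssim_S q$. Together with $\nu$, this gives $\traces(p_s)\subseteq\traces(q)\subseteq T$. The translation of the conjunct $x_i\vee\neg x_i$ says that at most one of $a^{i-1}ba$ and $a^{i-1}bb$ is a trace of $q$. Hence $\traces(q)=\traces(p_s)$. The truth of $\alpha^*$ depends only on traces, so $s$ satisfies $\alpha$. Lemma~\ref{lem:det} gives $p_s\lesssim_{2S}q$, and therefore also $p_s\lesssim_{TS}q$.
\end{proof}

\noindent\textbf{Hardness for $\Lg_{3S}$.} Once again, we record a truth value $v\in\{a,b\}$ by the trace $bv$. Let $\mu_v=\dia{b}\dia{v}\true$.

\begin{proposition}\label{prop:3s-hard}
Let $|A|>1$. Deciding characteristic formulae within $\Lg_{3S}$ is \cls{PSPACE}-hard.
\end{proposition}

\begin{proof}
Let $\beta=Q_1x_1\cdots Q_nx_n.\,C_1\wedge\dots\wedge C_k$ be a quantified Boolean formula with $n\ge1$. We may assume that no variable occurs twice in a clause. The formula $\beta$ is true iff it has a \emph{winning tree}. By this we mean a prefix-closed set $W$ of words over $\{a,b\}$ of length at most $n$, containing $\varepsilon$, such that
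\begin{itemize}
\item for each $w\in W$ of length $i-1<n$, both of $wa$ and $wb$ are in $W$ if $Q_i=\forall$, and at least one of them is in $W$ if $Q_i=\exists$; and
\item each word of length $n$ in $W$ satisfies all the clauses.
\end{itemize}
Let $\circ_i$ be $\wedge$ if $Q_i=\forall$, and $\vee$ otherwise. For a clause $C$, let $\lambda_{C,i}$ be $\mu_b$ if $x_i$ is a literal of $C$, $\mu_a$ if $\neg x_i$ is, and $\true$ if neither is. Define
\begin{align*}
G_i&=\neg\dia{a^{i-1}}\neg(\dia{a}\mu_a\circ_i\dia{a}\mu_b),\\
F_C&=\dia{a}(\lambda_{C,1}\wedge\dia{a}(\lambda_{C,2}\wedge\dots\wedge\dia{a}\lambda_{C,n}\cdots)),\\
\Psi&=G_1\wedge\dots\wedge G_n\wedge\neg F_{C_1}\wedge\dots\wedge\neg F_{C_k}.
\end{align*}
The formula $G_i$ says that $\dia{a}\mu_a\circ_i\dia{a}\mu_b$ holds at the end of every path labelled $a^{i-1}$. Both $\dia{a}\mu_a\circ_i\dia{a}\mu_b$ and $F_C$ are in $\Lg_S$, so $\Psi\in\Lg_{3S}$. We claim that $\Psi$ is satisfiable iff $\beta$ is true.

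Let $q\models\Psi$. Let $W$ be the set of words $s_1\cdots s_j\in\{a,b\}^j$, with $0\le j\le n$, for which there is a path $q\step{a}q_1\step{a}\cdots\step{a}q_j$ such that $q_i\models\mu_{s_i}$ for all $i\le j$. The formulae $G_i$ provide the required extensions. If a word of length $n$ in $W$ falsified a clause $C$, its path would witness $q\models F_C$. So $W$ is a winning tree.

Conversely, let $W$ be a winning tree. Take a state $r_w$ for each $w\in W$, with transitions $r_w\step{a}r_{wv}$ and $r_{wv}\step{b}v.\nil$ whenever $v\in\{a,b\}$ and $wv\in W$. Then $r_{wv}\models\mu_u$ iff $u=v$, and the paths from $r_\varepsilon$ labelled only by $a$ follow the words of $W$. Hence $r_\varepsilon$ satisfies every $G_i$. It satisfies no $F_C$, since a witnessing path would spell a word of length $n$ in $W$ that falsifies $C$. This proves the claim.

Now consider $\zero\vee\Psi\in\Lg_{3S}$. If $\Psi$ is unsatisfiable, then $\nil$ is a least model of this formula. If $q\models\Psi$, then $q$ has an $a$-successor by $G_1$. So $\nil$ and $q$ are models of $\zero\vee\Psi$ with different traces, and there is no least model. Thus $\zero\vee\Psi$ is characteristic iff $\beta$ is false. The formula can be computed in polynomial time, and \cls{PSPACE} is closed under complement.
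\end{proof}

We have now established every part of the main theorem of~\cite{AACI25}, with a sharper upper bound in~(b). The hypothesis $|A|>1$ in (c) and (d) is the one under which those two results are presented in the introduction of that paper.

\begin{theorem}\label{thm:main}
The problem of deciding whether a formula of $\Lg_X$ is characteristic within $\Lg_X$ is
\begin{enumerate}[(a)]
\item in \cls{P} for $X\in\{S,CS\}$, and for $X=RS$ with a bounded action set;
\item \cls{US}-complete, and so \cls{US}-hard and in \cls{DP}, for $X=RS$ with an unbounded action set;
\item \cls{US}-hard for $X\in\{TS,2S\}$ and $|A|>1$;
\item \cls{PSPACE}-hard for $X=3S$ and $|A|>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Corollary~\ref{cor:poly}. Part (b) follows from Propositions~\ref{prop:us} and~\ref{prop:rs-hard} and the inclusion $\cls{US}\subseteq\cls{DP}$. Parts (c) and (d) are Propositions~\ref{prop:ts-hard} and~\ref{prop:3s-hard}.
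\end{proof}

\begin{remark}
The upper bounds of~\cite{AACI25} for primality in $\Lg_S$, $\Lg_{CS}$ and $\Lg_{RS}$ follow as well. By~\cite{AMFI19}, a formula in one of these logics fails to be prime iff it is satisfiable and not characteristic. In the cases of Theorem~\ref{thm:main}(a), Proposition~\ref{prop:algorithm} tests this in polynomial time. In case~(b), the proof of Proposition~\ref{prop:us} shows that it happens iff, for some small palette $\Gamma$, the formula has a $\Gamma$-model but no least one. So primality is then in \cls{coNP}.
\end{remark}

\section{Conclusions}

We have reproved the classification of~\cite{AACI25} by searching directly for a least model. Two lemmas, one on Boolean evaluation and one on maximal successors, yield a single algorithm for simulation, complete simulation and ready simulation. The algorithm also returns the process that a characteristic formula describes. Running it on a guessed palette settles the complexity for ready simulation over an unbounded action set.

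The proof of Lemma~\ref{lem:step} relies on the fact that the colour of a process depends only on its initial actions. This fails for trace simulation, where the natural colour is the set of traces. For that preorder, membership in \cls{DP} is conjectured in~\cite{AACIjournal}. For $2$-nested simulation, membership in \cls{DP} is proved in~\cite{AACInested}. We leave open whether the present method can be extended to place either problem in \cls{US}.

\end{document}
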